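\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Dissipativity and Inertial Manifolds for Burgers Equations with Low-Wavenumber Instability in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider periodic potential solutions of a diffusive Burgers equation destabilized by a Fourier multiplier with a bounded symbol. Inertial manifolds were known to exist in dimensions one and two for $L^p$ multipliers, $p>2$. We remove the $L^p$ hypothesis. We also construct inertial manifolds in dimension three, provided that the symbol has a limit at infinity, or that its second differences have absolute sum $o(N^2)$ over the ball of radius $N$. This covers the Burgers-Sivashinsky equation, the Quasi-Steady equation and all real Mikhlin symbols, without any smallness assumption. The manifolds are normally hyperbolic, and for such manifolds the result is sharp: it fails with $O(N^2)$ in place of $o(N^2)$, and it fails for the Burgers-Sivashinsky equation in every dimension $d\ge4$. Dissipativity is proved in all dimensions for $L^p$ multipliers with $p>d/2$.
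\end{abstract}
{\em Mathematics subject classification:} 35K55, 35B41, 35B42, 37L25

\section{Introduction}
This paper is concerned with the long-time behavior of periodic solutions of
\begin{equation}\label{burgers}
\partial_tU+(U\cdot\nabla)U=\Delta U+TU+\nabla G,\qquad U=\nabla\phi,
\end{equation}
in $d$ space dimensions. Here $T$ is a Fourier multiplier with a bounded symbol $m$, so that only finitely many wavenumbers can be linearly unstable. Two members of this family come from the theory of flame fronts. They are the Burgers-Sivashinsky equation (BSE, see \cite{G,Mo}),
\[
\partial_tU+(U\cdot\nabla)U=\Delta U+(\alpha-1)U,
\]
and the Quasi-Steady equation (QSE) of \cite{BFHS},
\[
\partial_tU+(U\cdot\nabla)U=\Delta U+\alpha\big(I-(I-\Delta)^{-1}\big)U.
\]

An inertial manifold \cite{FST} reduces the long-time dynamics of such an equation to a system of ODEs. The classical construction needs gaps in the spectrum of the Laplacian which are large compared with the nonlinearity, and the derivative in the Burgers term rules it out. Vukadinovic \cite{V} observed that the Cole-Hopf transform removes this derivative. He obtained inertial manifolds for (\ref{burgers}) when $d\le2$ and $T$ is bounded on $L^p$ for some $p>2$. The $L^p$ hypothesis enters through his proof of dissipativity, which builds on Molinet's work on the planar BSE \cite{Mo}. The restriction $d\le2$ is more serious: the transformed equation still needs large gaps, and for $d\ge3$ the gaps are bounded.

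In one dimension the theory has since gone much further; see Kostianko and Zelik \cite{KZ} and Kukavica \cite{Ku} for general local nonlinearities, and \cite{NLSY} for smoothness. In arbitrary dimension, Ibdah \cite{I} proved global regularity for a related equation with a fractional Laplacian in place of $T$. We know of no inertial manifold theorem for (\ref{burgers}) with $d\ge3$.

The standard substitute for large gaps on the three-dimensional torus is the spatial averaging of Mallet-Paret and Sell \cite{MPS}; see also \cite{Z,KLSZ}. It requires a gap of fixed size, near which the derivative of the nonlinearity is almost a scalar. We shall see that this is the case if $m$ has a limit at infinity. For a symbol as simple as $\lambda k_1^2/|k|^2$, however, $T$ is not asymptotically scalar, and if $T$ is moved into the linear part, then gaps of a fixed size are no longer guaranteed.

We prove three results. First, (\ref{burgers}) is globally well posed and dissipative in any dimension if $T$ is an $L^p$ multiplier for some $p>d/2$. For $d\le3$ this is true of every bounded symbol (Theorem \ref{diss}).

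Second, (\ref{burgers}) has an asymptotically complete, normally hyperbolic inertial manifold for every bounded symbol if $d\le2$. The same holds for $d=3$ if $m$ has a limit at infinity, or if its second differences satisfy
\[
\sum_{|k|\le N}|\delta^2m(k)|=o(N^2).
\]
This is the main result, Theorem \ref{main}. It applies to the three-dimensional BSE and QSE for all values of the parameters. In its last case no uniform lower bound on the gaps is used. We choose the spectral level so as to exclude small divisors, and we carry the averaging to second order.

Third, normally hyperbolic inertial manifolds need not exist beyond this range (Theorem \ref{no}). They can fail to exist for $d=3$ when the above sum is $O(N^2)$, for $d=3$ when $T$ is bounded on every $L^p$, and for the BSE in every dimension $d\ge4$. As in the work of Mallet-Paret, Sell and Shao \cite{MPSS} on reaction-diffusion equations, the obstruction concerns normal hyperbolicity. We do not know whether these examples have inertial manifolds without that property.

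Section 2 contains the hypotheses and the transformed equation. In Section 3 we prove dissipativity. The inertial manifolds are constructed in Section 4, and the counterexamples in Section 5.

\section{The Class of Equations and the Hypotheses on the Symbol}
Rescaling the period $L$ to $2\pi$ multiplies $m$ and $G$ by $(L/2\pi)^2$. We therefore work on $\mathbb T^d=(\R/2\pi\Z)^d$ with normalized measure, and write $\av f$ for the mean of $f$. Throughout, $\av G=0$ and
\[
\widehat{Tf}(k)=m(k)\hat f(k),\qquad m:\Z^d\to\R\ \text{bounded and even},\quad m(0)=0.
\]
Evenness just says that $T$ preserves real functions. Up to a function of time, the potential satisfies
\begin{equation}\label{hj}
\phi_t+\tfrac12|\nabla\phi|^2=\Delta\phi+T\phi+G.
\end{equation}
Following \cite{V}, we apply the Cole-Hopf transform, which we normalize as $\psi=e^{-\phi/2}/\av{e^{-\phi/2}}$. Then $U=-2\nabla\log\psi$, and (\ref{burgers}) is equivalent to
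\begin{equation}\label{ch}
\psi_t=\Delta\psi+F(\psi),\qquad F(\psi)=\big(V-\av{\psi V}\big)\psi,\qquad V=T\log\psi-\tfrac12G.
\end{equation}

Let $\delta_im(k)=m(k+e_i)-m(k)$. We denote by $\delta m$ the vector $(\delta_im)$ and by $\delta^2m$ the matrix $(\delta_i\delta_jm)$. Inertial manifolds will be constructed under any one of the following hypotheses.
\begin{itemize}
\item[(H1)] $d\le2$ and $G\in H^2$.
\item[(H2)] $d=3$, $G\in H^2$, and $m(k)$ has a limit $m_\infty$ as $|k|\to\infty$.
\item[(H3)] $d=3$, $G\in H^{10}$, and $\sum_{|k|\le N}|\delta^2m(k)|=o(N^2)$ as $N\to\infty$.
\end{itemize}
The symbols of the forced Burgers equation, the BSE and the QSE satisfy (H2). A Mikhlin symbol has $|\delta^2m(k)|\le C|k|^{-2}$, so the sum in (H3) is $O(N)$.

\section{Functional Setting and Absorbing Sets}
We put $[k]=(1+|k|^2)^{1/2}$, $\nn f_r^2=\sum_k[k]^{2r}|\hat f(k)|^2$ and $\nn f=\nn f_0$. For $\sigma>d/2$ let
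\[
X^\sigma=\{\psi\in H^\sigma:\ \psi>0,\ \av\psi=1\}.
\]
The map $\psi\mapsto U$ is a smooth diffeomorphism of $X^\sigma$ onto the space of periodic gradients in $H^{\sigma-1}$. It is bi-Lipschitz on sets where $\nn{\log\psi}_\sigma$ is bounded. Statements about (\ref{ch}) thus translate into statements about (\ref{burgers}). The phase space $U\in H^1$ of \cite{V} corresponds to $X^2$.

Let $G\in H^s$, $s\ge\sigma$. The product and composition estimates in Sobolev spaces \cite[Chapter 2]{BCD} show that $F:X^\sigma\to H^\sigma$ is smooth and is Lipschitz on sets where $\nn{\log\psi}_\sigma$ is bounded. Since $\nn\psi_r\ge1$, they also give
\begin{equation}\label{tame}
\nn{F(\psi)}_r\le C\big(\nn{\log\psi}_{L^\infty},\nn V_{L^\infty}\big)\,\nn\psi_r,\qquad 0\le r\le s.
\end{equation}
By the theory of semilinear parabolic equations \cite{He}, (\ref{ch}) has a unique local solution $\psi(t)=S(t)\psi_0$ in $X^\sigma$. It depends smoothly on $\psi_0$, belongs to $C_tH^{\sigma+2}\cap C^1_tH^\sigma$ for $t>0$, and continues as long as $\nn{\log\psi}_\sigma$ stays bounded.

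\begin{theorem}\label{diss}
Let $d\ge1$, $s\ge\sigma>d/2$ and $G\in H^s$. Suppose that $T$ is bounded on $L^p$ for some $p\in[2,\infty)$ with $p>d/2$, which is automatic if $d\le3$. Then all solutions of (\ref{ch}) in $X^\sigma$ are global, and there is a constant $\rho$ such that
\[
\nn{\log S(t)\psi_0}_{s+1}\le\rho\qquad\text{for all }t\ge1\text{ and all }\psi_0\in X^\sigma.
\]
In particular, $\nn{U(t)}_s\le2\rho$ for $t\ge1$, whatever the initial datum.
\end{theorem}

\begin{proof}
Fix $\beta\in(1,2)$ with $\beta>d/p$. Since $T$ is bounded on the Bessel potential space $H^{\beta',p}$, where $d/p<\beta'<\beta$, it maps $C^\beta$ into $L^\infty$. Put $h=\log\psi$ and $y(t)=\nn{h(t)}_{C^\beta}$. With $f=V-\av{\psi V}$ we have
\[
\psi_t=\Delta\psi+f\psi,\qquad h_t=\Delta h+|\nabla h|^2+f,\qquad \nn f_{L^\infty}\le C(1+y).
\]
We claim that there is $Y_0\ge4$, independent of the solution, such that
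\begin{equation}\label{claim}
Y\ge Y_0,\quad y\le Y\text{ on }[t-Y^{-1/2},t]\qquad\Longrightarrow\qquad y(t)\le Y/8.
\end{equation}

Let $t-\frac12Y^{-1/2}\le t'\le t$ and $0<\tau\le\frac12Y^{-1/2}$, and set $g=\log\big(e^{\tau\Delta}\psi(t'-\tau)\big)$. By the comparison principle, $|h(t')-g|\le CY\tau$. The function $g(x)+|x|^2/4\tau$ is convex on $\R^d$, since it is the logarithm of the Laplace transform of a positive function. (This is the flat case of the Harnack estimate of \cite{Ha}.) Hence, at time $t'$,
\[
h(x+z)+h(x-z)-2h(x)\ge-\frac{|z|^2}{2\tau}-CY\tau .
\]
For $0<|z|\le\pi\sqrt d$ we take $\tau=|z|Y^{-1/2}/(2\pi\sqrt d)$ and obtain
\[
2\big(h(x)-h(x-z)\big)\le h(x+z)-h(x-z)+CY^{1/2}|z|.
\]
By periodicity, these $z$ suffice to compute the H\"older seminorm $|h|_\gamma$, $0<\gamma<1$. Dividing by $|z|^\gamma$, we find $2|h|_\gamma\le2^\gamma|h|_\gamma+CY^{1/2}$. Since $\av\psi=1$, the function $h$ vanishes somewhere. Therefore
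\[
\nn{h(t')}_{C^\gamma}\le C_\gamma Y^{1/2}.
\]
Interpolation with $\nn{h(t')}_{C^\beta}\le Y$ gives $\nn{\nabla h(t')}_{L^\infty}^2\le C_\gamma Y^{1+\kappa}$, where $\kappa=(1-\gamma)/(\beta-\gamma)$. Duhamel's formula for $h$ on $[t-Y^{-1},t]$ now yields
\[
y(t)\le C_\gamma Y^{(\beta-\gamma)/2}Y^{1/2}+C_\gamma Y^{1+\kappa}\int_0^{1/Y}\tau^{-\beta/2}d\tau
\le C_\gamma\big(Y^{(\beta+1-\gamma)/2}+Y^{\beta/2+\kappa}\big).
\]
Both exponents tend to $\beta/2<1$ as $\gamma\to1$. Fixing $\gamma$ close to $1$ proves (\ref{claim}).

Move the origin of time to an arbitrary positive time, so that $y$ is continuous on a compact interval of existence $[0,t_1]$. Let $\Lambda$ be the maximum of $\min(t,1)^2y(t)$ on this interval, attained at $t$. Suppose that $\Lambda\ge Y_0$, and put $Y=4y(t)$. Then $y\le Y$ on $[t-\frac12\min(t,1),t]$, and $Y^{-1/2}\le\frac12\min(t,1)$. So (\ref{claim}) gives $y(t)\le y(t)/2$, which is absurd. Letting the new origin tend to the old one, we conclude that
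\[
y(t)\le Y_0\min(t,1)^{-2}.
\]

The constant in (\ref{tame}) is thus bounded away from $t=0$, and Gronwall's inequality in $H^\sigma$ shows that the solution is global. For $t\ge\frac12$, both this constant and $\nn h_{L^\infty}$ are bounded independently of the solution. For such $t$ and $0\le r\le s$, Duhamel's formula gives
\[
\nn{\psi(t+\tau)}_{r+1}\le C_\tau\sup_{[t,t+\tau]}\nn\psi_r.
\]
Finitely many such steps, starting from $r=0$, bound $\nn{\psi(t)}_{s+1}$, and hence $\nn{h(t)}_{s+1}$, for $t\ge1$.
\end{proof}

\begin{rem}
The theorem applies to the BSE and the QSE in every dimension. Whenever it applies, there is a compact absorbing set, and hence a compact connected global attractor $\A$, the union of all bounded complete trajectories \cite{Te}.
\end{rem}

\section{Inertial Manifolds}
We write $S'(t,u)$ for the derivative of $S(t)$ at $u$. It acts on functions of zero mean. In the next definition all norms are those of the phase space.

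\begin{defin}\label{def}
An inertial manifold is a finite-dimensional, positively invariant Lipschitz manifold $\M\supset\A$ which attracts bounded sets exponentially. It is asymptotically complete if for every solution $\psi$ there are $t_0\ge0$ and $z\in\M$ with $\psi(t+t_0)-S(t)z\to0$ as $t\to\infty$.

It is normally hyperbolic if there are subspaces $E_u$ of dimension $\dim\M$, depending continuously on $u\in\A$, such that $\dist(v-u,E_u)=o(\nn{v-u})$ as $v\to u$ in $\M$, $S'(t,u)E_u=E_{S(t)u}$, and
\begin{equation}\label{nh}
\dist\big(S'(t,u)v,E_{S(t)u}\big)\le Ce^{-\omega t}\,\nn{S'(t,u)\xi}
\end{equation}
for some $C,\omega>0$, all $u\in\A$ and $t\ge0$, all unit vectors $v$ and all unit vectors $\xi\in E_u$.
\end{defin}

Thus normal hyperbolicity is required only over the attractor, and only the ratio of the normal and tangential rates is restricted.

In this section one of (H1)--(H3) is assumed. We put $\sigma=7/4$, $s=2$ under (H1) or (H2), and $s=10$ under (H3).

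We begin with the equation for differences. Let $\B\subset X^s$ be a set on which $\nn{\log\psi}_s$ is bounded. Differentiating the formula for $F$ gives $F'(\psi)=T+a+B$, where $a=-\av{\psi V}$ is a scalar and
\begin{equation}\label{B}
Bw=Vw+\big(\psi T(w/\psi)-Tw\big)-\av{gw}\psi,\qquad g=V+\psi^{-1}T\psi.
\end{equation}
We regard $B$ as an operator on all of $L^2$. Given $\psi_1,\psi_2\in\B$, we use the same letters $a$, $B$, $V$ for the averages of these quantities over the segment joining $\psi_1$ and $\psi_2$. Note that $V$ is real and $\av V=0$. The difference of two solutions in $\B$ satisfies
\begin{equation}\label{lin}
w_t=(\Delta+T+a+B)w.
\end{equation}
For $\psi_1=\psi_2$ this is the linearized equation. Since $d\le3$, the operators $T+a+B$ are uniformly bounded on $L^2$, $H^1$ and $H^2$. Hence
\begin{equation}\label{smooth}
\nn{w(t+1)}_3\le C\nn{w(t)}.
\end{equation}

The eigenvalues of $-\Delta-T$ are $\mu_k=|k|^2-m(k)$. For a level $\mu$ different from all of them, let $D$ be the multiplier with symbol $D_k=\mu_k-\mu$. Let $P$ project onto the modes with $D_k<0$, and put
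\[
Q=I-P,\qquad J=Q-P,\qquad \nn w_D=\nn{\,|D|^{1/2}w}.
\]
Under (H3) we measure the roughness of $m$ near $k$ by the bounded positive function
\[
\eta(k)=[k]^{-6}+\sum_{j\in\Z^3}[j]^{-6}\big(|\delta^2m(k+j)|+|\delta m(k+j)|^2\big).
\]

\begin{lemma}\label{level}
For every $M\ge1$ there are arbitrarily large $\mu$ with the following properties. Under (H1), $|D_k|\ge M$ for all $k$. Under (H2) or (H3),
\begin{equation}\label{div}
|D_k|\,(1+|D_l|)^2\,|k-l|^4\ge M\qquad\text{for all }k\ne l.
\end{equation}
In addition, for all $k$, $|D_k|\ge1/4$ under (H2) and $|D_k|\ge M\eta(k)$ under (H3).
\end{lemma}

\begin{proof}
We use the theorem of Landau and Bernays \cite{Be} that the integers represented by a positive definite integral binary quadratic form have density zero. For $d\le2$ it gives arbitrarily long gaps between the numbers $|k|^2$, which settles (H1).

Let $d=3$ and $\mu\in[N^2,2N^2]$, with $N$ large. Suppose that (\ref{div}) fails for a pair $k,l$. Put $j=l-k$ and $n=|l|^2-|k|^2=2k\cdot j+|j|^2$. Then $|D_k|<M$, so $|k|\le2N$ and $1+|n|\le C_M(1+|D_l|)$. Consequently
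\[
|\mu-\mu_k|\le C_M|j|^{-4}(1+|n|)^{-2}.
\]
For fixed $j\neq0$ and $n$, let $Z_{j,n}$ be the union of these intervals over all $|k|\le2N$ in the plane $2k\cdot j+|j|^2=n$. There are at most $(4N+1)^2$ such $k$, so
\[
N^{-2}|Z_{j,n}|\le C_M|j|^{-4}(1+|n|)^{-2}.
\]
The right side is summable in $(j,n)$. On the other hand, $|j|^2|k|^2=(k\cdot j)^2+|k\times j|^2$, where $k\cdot j$ is fixed and $k\times j$ lies in the rank two lattice $\Z^3\cap j^\perp$. Hence $|k|^2$ takes only $o(N^2)$ values. The set $Z_{j,n}$ lies within a bounded distance of these values, so $N^{-2}|Z_{j,n}|\to0$. By dominated convergence, (\ref{div}) fails only on a set of $\mu$ of measure $o(N^2)$.

Under (H2), choose $\mu$ outside this set with $\dist(\mu+m_\infty,\Z)\ge1/3$. For large $N$ we then have $|D_k|\ge1/4$ for all $k$.

Under (H3), the additional condition excludes a set of measure at most $2M\sum_{|k|\le2N}\eta(k)$. To see that this is $o(N^2)$, sum the identity
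\[
(\delta_im(k))^2+(\delta_im(k+e_i))^2=\delta_i^2(m^2)(k)-2m(k+e_i)\,\delta_i^2m(k)
\]
against a smooth nonnegative cut-off $\chi(k/N)$. After two summations by parts, the first term on the right contributes $O(N)$. Thus $\sum_{|k|\le N}|\delta m|^2=o(N^2)$. In $\sum_{|k|\le2N}\eta(k)$, the terms with $|j|\le N$ therefore contribute $o(N^2)$, and the remaining terms $O(1)$.
\end{proof}

The next proposition replaces the spectral gap condition. Differential cone inequalities of this kind, with the fixed form $(Jw,w)$, are standard \cite{Z,KLSZ}, and case (H2) is the argument of \cite{MPS}. In case (H3) the form depends on the solutions. The cancellation between the frequencies $j$ and $-j$ used there is familiar from the perturbation theory of periodic Schr\"odinger operators \cite{FKT}.

\begin{prop}\label{cone}
There are arbitrarily large $\mu$ for which one can find $c>0$ and quadratic forms $\V$ on $L^2$, depending continuously on $\psi_1,\psi_2\in\B$ in the topology of $H^\sigma$, such that
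\begin{equation}\label{close}
\big|\V(w)-(Jw,w)\big|\le\tfrac12\nn w^2
\end{equation}
and the following holds. If $\psi_1,\psi_2$ are solutions in $\B$, $w$ solves (\ref{lin}), and $\tilde w=w\exp\int_0^t(\mu-a)$, then
\begin{equation}\label{mono}
\frac d{dt}\V(\tilde w)\le-c\nn{\tilde w}^2.
\end{equation}
\end{prop}

\begin{proof}
We take $\mu$ from Lemma \ref{level}. Constants $C$ do not depend on $M$ or $\mu$. We drop the tilde, so that $w_t=-Dw+Bw$ and
\[
\tfrac12\tfrac d{dt}(Jw,w)=-\nn w_D^2+(Bw,Jw).
\]

\emph{Case (H1).} Take $\V(w)=(Jw,w)$ and $M>2\sup\nn B$.

\emph{Case (H2).} Again take $\V(w)=(Jw,w)$. Let $\Pi$ project onto the modes with $|D_k|\le\Lambda$. Since $\nn w\le2\nn w_D$,
\[
|(Bw,Jw)|\le4\big(\nn{\Pi B\Pi}+\Lambda^{-1/2}\nn B\big)\nn w_D^2.
\]
By (\ref{div}), distinct modes in the range of $\Pi$ are at distance at least $r=(M/(1+\Lambda)^3)^{1/4}$. Hence
\[
\nn{\Pi V\Pi}\le\sum_{|j|\ge r}|\hat V(j)|\le Cr^{-1/2}\nn V_2.
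\]
In the middle term of (\ref{B}) we may replace $T$ by the compact operator $T-m_\infty$. Also, $\psi$ ranges over a precompact subset of $C(\mathbb T^3)$. So all the operators $B-V$ map the unit ball into one compact subset of $L^2$, and $\nn{\Pi(B-V)}\to0$ uniformly as $\mu\to\infty$. Choosing $\Lambda$, then $M$, then $\mu$ large, we get $|(Bw,Jw)|\le\frac12\nn w_D^2$, which gives (\ref{mono}).

\emph{Case (H3), first step: the matrix of $B$.} Before averaging over the segment, the matrix of $B$ in the Fourier basis is
\[
B_{kl}=\hat V(k-l)+\sum_n\big(m(n)-m(k)\big)\hat\psi(k-n)\widehat{\psi^{-1}}(n-l)-\hat\psi(k)\hat g(-l).
\]
Since $\psi\psi^{-1}=1$, we may replace $m(k)$ by $m(l)$ in this sum. By (\ref{ch}), the functions $\psi,\psi^{-1},V,g$ and their time derivatives are bounded in $H^8$. Their Fourier coefficients are thus $O([j]^{-8})$, and
\begin{equation}\label{B1}
|B_{kl}|+|\dot B_{kl}|\le C[k-l]^{-8}.
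\end{equation}
Summing differences along lattice paths, we find
\[
|m(k+j)-m(k)|\le C[j]^4\eta(k)^{1/2},\qquad |m(k+j)-m(k)-j\cdot\delta m(k)|\le C[j]^8\eta(k).
\]
The linear term $j\cdot\delta m(k)$ does not contribute to $B_{kk}$, because
\[
\sum_jj\,\hat\psi(-j)\widehat{\psi^{-1}}(j)=i\av{\nabla\log\psi}=0.
\]
It follows that
\begin{equation}\label{B2}
|B_{kk}|\le C\eta(k),\qquad |B_{k,k+j}-\hat V(-j)|+|B_{k+j,k}-\hat V(j)|\le C\eta(k)^{1/2}.
\end{equation}
Both (\ref{B1}) and (\ref{B2}) survive the averaging over the segment.

\emph{Second step: the Schur complement.} Call $k$ \emph{near} if $|D_k|\le1$ and \emph{far} otherwise. Let $\Pi$ and $\Pi'$ be the corresponding projections. For $j=l-k\ne0$, (\ref{div}) gives
\begin{align}
|D_k|^{1/2}|D_l|&\ge\tfrac12M^{1/2}|j|^{-2}&&\text{if $k$ is near and $l$ is far},\label{nf}\\
|D_k|&\ge\tfrac14M|j|^{-4}&&\text{if both are near},\label{nnn}\\
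|D_kD_l|^{1/2}&\ge\tfrac12M^{1/4}|j|^{-1}&&\text{if both are far}.\label{ff}
\end{align}
Put $\eps=M^{-1/4}$ and
\[
Y=D^{-1}\Pi'B\Pi,\qquad Z=\Pi B\Pi'D^{-1},\qquad \Xi=\Pi B\Pi+\Pi BY.
\]
We claim that, for $x,x'$ in the range of $\Pi$ and $y,y'$ in the range of $\Pi'$,
\begin{gather}
\nn{Yx}+\nn{\dot Yx}+\nn{Z^*x}+\nn{\dot Z^*x}\le C\eps\nn x_D,\label{e1}\\
|(By,y')|\le C\eps\nn y_D\nn{y'}_D,\qquad |(\Xi x,x')|\le C\eps\nn x_D\nn{x'}_D.\label{e2}
\end{gather}
A matrix with entries bounded by $\eps[k-l]^{-4}$ has norm at most $C\eps$ on $\ell^2(\Z^3)$. So (\ref{e1}) follows from (\ref{B1}) and (\ref{nf}). The first bound in (\ref{e2}) follows from (\ref{B1}), (\ref{ff}) and $|B_{kk}|\le C\eta(k)\le C|D_k|/M$. Since $|\Xi_{kl}|\le C[k-l]^{-8}$, the off-diagonal part of $\Xi$ is controlled by (\ref{nnn}).

It remains to estimate, for near $k$,
\[
\Xi_{kk}=B_{kk}+\sum_{j\ne0}B_{k,k+j}B_{k+j,k}\,r_j,
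\]
where $r_j=1/D_{k+j}$ if $k+j$ is far and $r_j=0$ otherwise. By (\ref{nf}), $|r_j|\le2|j|^2(|D_k|/M)^{1/2}$. By (\ref{B1}) and (\ref{B2}),
\[
\big|B_{k,k+j}B_{k+j,k}-|\hat V(j)|^2\big|\le C[j]^{-8}(|D_k|/M)^{1/2}.
\]
Since $|\hat V(j)|$ is even in $j$, we obtain
\[
\Xi_{kk}=\tfrac12\sum_{j\ne0}|\hat V(j)|^2(r_j+r_{-j})+O(|D_k|/M).
\]
If $k+j$ and $k-j$ are both far, we use $|D_{k+j}+D_{k-j}|\le2|D_k|+2|j|^2+4\sup|m|\le C|j|^2$ to get
\[
|r_j+r_{-j}|\le C|j|^2|r_jr_{-j}|\le C|j|^6|D_k|/M.
\]
If one of them is near, then $|r_j+r_{-j}|\le1\le4|j|^4|D_k|/M$ by (\ref{nnn}). Therefore $|\Xi_{kk}|\le C|D_k|/M$, and (\ref{e2}) is proved.

\emph{Third step: the form.} Put $x=\Pi w$, $y=\Pi'w-Yx$ and
\[
\V(w)=(Jx,x)+(Jy,y)+2(Jx,Zy).
\]
We have $\nn\cdot_D\le\nn\cdot$ on near modes and $\nn\cdot\le\nn\cdot_D$ on far modes. In particular $\nn Y+\nn Z\le C\eps$, which gives (\ref{close}) for large $M$. The form depends continuously on $\psi_1,\psi_2$ because $B$ does. The new variables satisfy
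\[
\dot x=-Dx+\Xi x+\Pi By,\qquad \dot y=-Dy+\Pi'By+f,\qquad f=\Pi'BYx-\dot Yx-Y\dot x.
\]
Let $A^2=\nn x_D^2+\nn y_D^2$. By (\ref{e1}) and (\ref{e2}), $\nn{\dot x}\le CA$ and $\nn f\le C\eps A$. When we differentiate $\V$, the term $(Jx,\Pi By)$ cancels against $(Jx,-ZDy)$. What is left is
\[
\tfrac12\dot\V=-A^2+(Jx,\Xi x)+(Jy,By+f)+(Z^*J\dot x+\dot Z^*Jx,y)+(Z^*Jx,By+f).
\]
By (\ref{e1}) and (\ref{e2}), each of the last four terms is at most $C\eps A^2$. Finally, for small $\eps$, $A^2\ge\frac12\min_k|D_k|\,\nn w^2$, and the minimum is positive. This proves (\ref{mono}).
\end{proof}

We record three consequences of (\ref{close}):
\begin{equation}\label{signs}
\begin{gathered}
\nn{Pw}>2\nn{Qw}\ \Rightarrow\ \V(w)<0,\\
\V(w)\le0\ \Rightarrow\ \nn w\le3\nn{Pw},\qquad \V(w)\ge0\ \Rightarrow\ \nn w\le3\nn{Qw}.
\end{gathered}
\end{equation}
By (\ref{mono}), the inequalities $\V(w)\le0$ and $\V(w)<0$ persist forward in time.

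Cutting off the nonlinearity could destroy the structure used in Proposition \ref{cone}, so we do not prepare the equation. We follow instead the idea of Constantin, Foias, Nicolaenko and Temam \cite{CFNT} of flowing the boundary of a finite-dimensional domain. Our domain is defined by means of a Lyapunov function. With $\rho$ from Theorem \ref{diss}, let
\[
W(\psi)=\sup_{t\ge0}e^t\big(\nn{\log S(t)\psi}_\sigma-\rho\big)^+,\qquad\psi\in X^\sigma.
\]
Only $t\le1$ matters in the supremum. We have $W=0$ on $S(1)X^\sigma$ and $W(S(t)\psi)\le e^{-t}W(\psi)$. Trajectories starting in $\{W\le1\}$ stay in $\{\nn{\log\psi}_\sigma\le\rho+1\}$, and $F$ and $\log$ are Lipschitz on a uniform $H^\sigma$ neighborhood of the latter set. By Gronwall's inequality on $[0,1]$, there is therefore $r_0>0$ with the following property. If $W(\psi)\le1$, $\av{\psi'}=1$ and $\nn{\psi'-\psi}_\sigma\le r_0$, then
\begin{equation}\label{Wlip}
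\psi'\in X^\sigma,\qquad |W(\psi')-W(\psi)|\le r_0^{-1}\nn{\psi'-\psi}_\sigma.
\end{equation}

Let $K=2^{s+1}$. For large $\mu$, the modes of $P$ have $[k]^2\le2\mu$ and those of $Q$ have $|k|^2\ge\mu/2$. Hence, for $0\le r\le s$,
\begin{equation}\label{down}
\nn{Pw}_r>K\nn{Qw}_r\quad\Longrightarrow\quad\nn{Pw}>2\nn{Qw}.
\end{equation}
On $\{W\le1\}$, (\ref{tame}) holds with a fixed constant, and $\nn\psi_{s+1}^2\ge c_1\nn\psi_s^{2+2/s}$ by interpolation. So $H^s$ solutions in this set satisfy, almost everywhere,
\begin{equation}\label{energy}
\tfrac d{dt}\nn\psi_s\le-c_1\nn\psi_s^{1+2/s}+C\nn\psi_s,\qquad \tfrac d{dt}\nn{Q\psi}_s\le-\nn{Q\psi}_s+C\nn\psi_s.
\end{equation}
Put $\mathcal E(\psi)=\nn\psi_s+K\nn{Q\psi}_s$. By (\ref{energy}) there is $R$, independent of $\mu$, such that both $\nn\psi_s$ and $\mathcal E(\psi)$ satisfy the inequality $\dot\xi\le-\xi+R/2$. We also take $R$ so large that $(1+K)\nn\psi_s<R$ on $S(1)X^\sigma$. The set
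\[
\B=\{\psi\in X^s:\ W(\psi)\le1,\ \nn\psi_s\le R\}
\]
is positively invariant and does not depend on $\mu$. We apply Proposition \ref{cone} to this set, with $\mu$ large, and define
\[
\Omega=\{p\in X^s:\ Pp=p,\ W(p)<1,\ \nn p_s<R\}.
\]
This is a bounded open subset of the finite-dimensional affine space $\{Pp=p,\ \av p=1\}$, and $\overline\Omega\subset\B$. At each point $\zeta$ of its boundary $\Gamma$, either $W(\zeta)=1$ or $\nn\zeta_s=R$.

\begin{lemma}\label{bdry}
Let $\mu$ be large. Suppose that $\psi\in S(1)X^\sigma$, or that $\psi\in S(t)\overline\Omega$ for some $t>0$. Then $P\psi\in\Omega$, and $\nn{P(\psi-\zeta)}>2\nn{Q(\psi-\zeta)}$ for all $\zeta\in\Gamma$.
\end{lemma}

\begin{proof}
Put $\theta=1$ in the first case and $\theta=1-e^{-t}$ in the second. Then $W(\psi)\le1-\theta$ and $\mathcal E(\psi)<R$. Moreover $\nn{Q\psi}_s\le C\theta$ with $C$ independent of $\mu$; in the second case this follows from (\ref{energy}), since $Q\psi$ vanishes initially. As $s>\sigma$, for large $\mu$ we get
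\[
\nn{Q\psi}_\sigma<\frac{r_0\theta}{K+1}.
\]
By (\ref{Wlip}), $W(P\psi)<1$, so $P\psi\in\Omega$.

If $W(\zeta)=1$, then (\ref{Wlip}) gives $\nn{\psi-\zeta}_\sigma\ge r_0\theta$, and hence $\nn{P(\psi-\zeta)}_\sigma>K\nn{Q\psi}_\sigma$. If $\nn\zeta_s=R$, then $\nn{P(\psi-\zeta)}_s\ge R-\nn\psi_s>K\nn{Q\psi}_s$. Since $Q\zeta=0$, (\ref{down}) applies in both cases.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume (H1), (H2) or (H3), and let $\nu>0$. Then (\ref{burgers}) has an asymptotically complete, normally hyperbolic inertial manifold in the space of $H^1$ gradient fields. In the Cole-Hopf variable it is a Lipschitz graph over an open set of trigonometric polynomials. For every solution $U$ there is a solution $U_*$ on the manifold such that
\[
\nn{U(t+3)-U_*(t)}_1\le Ce^{-\nu t},\qquad t\ge0,
\]
with $C$ independent of $U$.
\end{theorem}

\begin{proof}
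Take $\mu$ as above, with $\mu\ge4\nu$ and $\mu\ge1+\sup|a|$. Set
\[
\M_0=\A\cup\bigcup_{t>0}S(t)\Gamma,\qquad \M=S(1)\M_0.
\]
Both sets are positively invariant and contain $\A$. The set $\M_0\cup\Gamma$ is compact in $X^\sigma$, because $\A$ attracts $\Gamma$.

\emph{The graph property.} The difference $w$ of any two points of $\M_0$ satisfies $\V(w)\le0$. If both points lie in $\A$, this holds because $\V(\tilde w)$ is nonincreasing along their complete trajectories and tends to $0$ as $t\to-\infty$. Otherwise, follow both points backward until one of them is on $\Gamma$. At that time either both are on $\Gamma$, so that $Qw=0$, or Lemma \ref{bdry} applies. In either case $\V\le0$, and this persists. By (\ref{signs}), $P$ is injective on $\M_0$, and its inverse $\Phi$ is $3$-Lipschitz in $L^2$.

Lemma \ref{bdry} gives $P\M_0\subset\Omega$. Conversely, let $p\in\Omega$, and suppose that $p\notin PS(t)\Gamma$ for all $t>0$. By homotopy from $t=0$, the Brouwer degree of $PS(t)$ on $\Omega$ at $p$ equals $1$ for all $t$. So $p=PS(n)p_n$ with $p_n\in\Omega$, $n=1,2,\dots$. A subsequence of $S(n)p_n$ converges to a point of $\A$, whence $p\in P\A$. Thus $\M_0=\Phi(\Omega)$.

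The dynamics on $\M_0$ is given by the inertial form
\begin{equation}\label{form}
\dot p=\Delta p+PF(\Phi(p)),\qquad p\in\Omega,
\end{equation}
whose right side is Lipschitz. Its time-one map is a bi-Lipschitz map of $\Omega$ onto an open set $\Omega_1$, and $\M=\Phi(\Omega_1)$. By (\ref{smooth}), $\Phi:\Omega_1\to H^2$ is Lipschitz.

\emph{Tracking.} Let $\psi$ be a solution with $\psi(0)\in S(1)X^\sigma$. By Lemma \ref{bdry} we may define $v_n=\Phi(P\psi(n))$. Since $P(\psi(n)-v_n)=0$, we have $\V(\psi(n)-v_n)\ge0$. If $v_n=S(t)\zeta$ with $\zeta\in\Gamma$ and $t\le n$, Lemma \ref{bdry} would give $\V(\psi(n-t)-\zeta)<0$. This would persist up to time $n$, which is impossible. Hence $v_n=S(n)z_n$ with $z_n\in\M_0$.

The difference $w(t)=\psi(t)-S(t)z_n$ has $\V(w)\ge0$ on $[0,n]$, so $\nn w\le3\nn{Qw}$ there. Then (\ref{lin}) gives
\[
\tfrac d{dt}\nn{Qw}\le(C-\mu/2)\nn{Qw},
\]
with $C$ independent of $\mu$. For large $\mu$ we obtain $\nn{w(t)}\le Ce^{-\mu t/4}$ on $[0,n]$. Let $z\in\M_0\cup\Gamma$ be a limit point of $(z_n)$. Then $\nn{\psi(t)-S(t)z}\le Ce^{-\mu t/4}$ for all $t\ge0$. By (\ref{smooth}), the same bound holds in $H^2$ for $t\ge1$. Since $S(2)z\in\M$ and every solution is in $S(1)X^\sigma$ at time $1$, the tracking estimate follows.

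\emph{Tangent spaces.} Let $u\in\A$, and let $u(t)$ be its complete trajectory in $\A$, which is unique by (\ref{form}). Consider zero-mean solutions $w$ of the linearized equation on $(-\infty,0]$. By (\ref{mono}), the condition $\int_{-\infty}^0\nn{\tilde w}^2<\infty$ is equivalent to $\V(w(t))\le0$ for all $t\le0$. Let $E_u$ be the set of values $w(0)$ of such solutions. It is a linear space on which $P$ is injective, and $S'(t,u)E_u=E_{u(t)}$.

Let $u_n\to u$ in $\M$, with $u_n\ne u$. The backward solutions of (\ref{form}) through $Pu_n$ exist on intervals exhausting $(-\infty,0]$. The quotients
\[
\frac{u_n(t)-u(t)}{\nn{P(u_n-u)}}
\]
solve (\ref{lin}), satisfy $\V\le0$, and are bounded on compact time intervals by Gronwall's inequality for (\ref{form}). By (\ref{smooth}) and the Arzel\`a-Ascoli theorem, a subsequence converges in $H^2$, locally uniformly in time. The limit solves the linearized equation and has $\V\le0$, so its value at $t=0$ lies in $E_u$. The direction of $P(u_n-u)$ can be prescribed. Hence $\dim E_u=\dim\M$, and $E_u$ is tangent to $\M$ at $u$. The same compactness argument, applied to unit vectors of $E_{u_n}$ with $u_n\in\A$, shows that $E_u$ is continuous in $u$.

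\emph{Domination.} If $w(0)\in E_u$, then
\[
-\V(w(0))\ge c\int_{-1}^0\nn{\tilde w}^2\ge c'\nn{w(0)}^2.
\]
Since $|\V(w)|\le2\nn w^2$, (\ref{mono}) shows that $-\V(\tilde w)$ grows at least like $e^{ct/2}$. Therefore
\[
\nn{\tilde w(t)}\ge c''e^{ct/4}\nn{w(0)},\qquad t\ge0.
\]
Now let $v$ be any function of zero mean, and let $t>0$. Choose $\xi\in E_u$ with $PS'(t,u)(v-\xi)=0$. The solution $w$ with $w(0)=v-\xi$ satisfies
\[
\tfrac12\nn{\tilde w(t)}^2\le\V(\tilde w(t))\le\V(v-\xi)\le2\nn v^2+4\nn v\,\nn\xi-c'\nn\xi^2\le C\nn v^2.
\]
The last two estimates give (\ref{nh}) in $L^2$, with $\omega=c/4$. By (\ref{smooth}), the $L^2$ and $H^2$ norms are uniformly equivalent on the spaces $E_u$, and the $H^2$ distance to $E_{u(t)}$ at time $t$ is bounded by a constant times the $L^2$ distance to $E_{u(t-1)}$ at time $t-1$. So (\ref{nh}) holds in $H^2$ as well. Finally, the diffeomorphism $\psi\mapsto U$ preserves all the properties we have established.
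\end{proof}

\section{Obstructions to Normal Hyperbolicity}
The idea of comparing the spectra at several equilibria comes from \cite{MPSS}; see also \cite{Ro}. We combine it with translation invariance, which lets us compare individual eigenvalues.

In this section $G=0$, $T$ satisfies the hypothesis of Theorem \ref{diss}, and the phase space is $X^\sigma$ for any $\sigma>d/2$. We use the potential $\phi$, modulo constants, as the variable. Write $x=(x_1,x')$ and $k=(n,\ell)\in\Z\times\Z^{d-1}$. Let $\phi=\phi(x_1)$ be an equilibrium. On functions $v(x_1)e^{i\ell\cdot x'}$ with $\ell\ne0$, the linearization of (\ref{hj}) reads $v_t=-A_\ell v$, where
\[
A_\ell=-\partial_1^2+\phi'\partial_1+|\ell|^2-T_\ell
\]
and $T_\ell$ has the symbol $m(\cdot,\ell)$. Let $\nu_0(\phi,\ell)\le\nu_1(\phi,\ell)\le\cdots$ be the real parts of the eigenvalues of $A_\ell$, counted with algebraic multiplicity.

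\begin{lemma}\label{order}
Suppose that there is a normally hyperbolic inertial manifold. Then there is a finite set $I$ of pairs $(j,\ell)$, $\ell\neq0$, which contains every pair with $\nu_j(0,\ell)<0$, and such that for every equilibrium $\phi(x_1)$
\[
\nu_j(\phi,\ell)<\nu_{j'}(\phi,\ell')\qquad\text{whenever }(j,\ell)\in I,\ (j',\ell')\notin I,\ \ell'\ne0.
\]
\end{lemma}

\begin{proof}
Solutions depending only on $x_1$ obey a one-dimensional equation of the same type. Its attractor $\A_1$ is a connected subset of $\A$. Let $u\in\A_1$ and $\xi\in E_u$, and let $\tau$ be a translation in $x'$. For $t>0$ write $u=S(t)u'$ and $\xi=S'(t,u')\xi'$, with $u'\in\A_1$ and $\xi'\in E_{u'}$. Then $\tau\xi=S'(t,u')\tau\xi'$, and $\tau\xi'$ has the same norm as $\xi'$. By (\ref{nh}),
\[
\dist(\tau\xi,E_u)\le Ce^{-\omega t}\nn\xi_\sigma.
\]
Letting $t\to\infty$, we see that $E_u$ is invariant under $\tau$. Its complexification is therefore the direct sum of its Fourier components in $x'$. Their dimensions $N_\ell$ are lower semicontinuous in $u$ and have a constant sum. So they are constant on the connected set $\A_1$. Put $I=\{(j,\ell):\ell\ne0,\ j<N_\ell\}$.

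Let $u$ be an equilibrium, and write the linearized equation as $v_t=-Av$. The space $E_u$ is invariant under $A$. Let $\nu_*$ be the largest real part of an eigenvalue of $A$ on $E_u$. By (\ref{nh}), every solution of the linearized equation is $O(e^{-(\nu_*+\omega)t})$ modulo $E_u$. Hence the complexification of $E_u$ is the sum of all generalized eigenspaces whose eigenvalues have real part at most $\nu_*$. This gives the stated ordering.

Finally, the unstable manifold of $0$ lies in $\A\subset\M$, so $E_0$ contains all unstable modes.
\end{proof}

\begin{theorem}\label{no}
Equation (\ref{burgers}) with $G=0$ is dissipative but has no normally hyperbolic inertial manifold in each of the following cases:
\begin{itemize}
\item[(a)] $d\ge4$ and $m(k)=\lambda\ge6$ for $k\ne0$, that is, the BSE with $(\alpha-1)(L/2\pi)^2\ge6$;
\item[(b)] $d=3$, for a certain $T$ which is bounded on every $L^p$, $1\le p\le\infty$;
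\item[(c)] $d=3$, for a certain bounded symbol with $\sum_{|k|\le N}|\delta^2m(k)|=O(N^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Dissipativity follows from Theorem \ref{diss}. We show that no set $I$ as in Lemma \ref{order} exists. By the three squares theorem, every positive integer not congruent to $0$, $4$ or $7$ modulo $8$ is a sum of three squares.

(a) Consider the problem $u''-uu'+\lambda u=0$, $u(0)=u(\pi)=0$. It has the lower solution $\sin x$ and the upper solution $\lambda x$, and the nonlinearity grows linearly in $u'$. So it has a solution between the two \cite{DH}. The odd periodic extension of this solution is the derivative of an equilibrium $\phi(x_1)$, and it has exactly two zeros per period.

The periodic Sturm-Liouville operator $-\partial_1^2+\phi'\partial_1=-e^{\phi}\partial_1e^{-\phi}\partial_1$ has lowest eigenvalue $0$, and $u$ is an eigenfunction with eigenvalue $\lambda$. An eigenfunction with exactly two zeros has index $1$ or $2$ \cite[Chapter 8]{CL}. Hence
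\[
\nu_0(0,\ell)=\nu_0(\phi,\ell)=|\ell|^2-\lambda,\qquad \nu_2(0,\ell)=|\ell|^2+1-\lambda,\qquad \nu_2(\phi,\ell)\ge|\ell|^2.
\]
Let $N=\max\{|\ell|^2:(0,\ell)\in I\}$. Since $I$ contains the unstable pairs, $N\ge5$. As $d-1\ge3$, there are $\ell,\ell'$ with
\[
N-3\le|\ell|^2\le N-1,\qquad N+1\le|\ell'|^2\le N+3.
\]
Then $(0,\ell')\notin I$. Also $\nu_2(0,\ell)\le N-\lambda$, so the ordering at the equilibrium $0$ forces $(2,\ell)\in I$. But
\[
\nu_2(\phi,\ell)\ge N-3\ge N+3-\lambda\ge\nu_0(\phi,\ell'),
\]
which contradicts the ordering at $\phi$.

(b), (c) For every positive $N\equiv3\pmod8$ choose $k^N\in\Z^3$ with $|k^N|^2=N$ and with first coordinate at least $\sqrt{N/3}$. All coordinates of $k^N$ are necessarily odd. For (b), let $\Sigma$ be the set of all points with three odd coordinates. For (c), let $\Sigma$ consist of the points $k^N$ and their images under sign changes of the coordinates. Define $m(0)=0$ and
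\[
m(n,0)=\lambda\quad(n\ne0),\qquad m(n,\ell)=\lambda'+b\,1_\Sigma(n,\ell)\quad(\ell\ne0).
\]
The constants $\lambda$, $b$, $\lambda'$ will be chosen in this order. In case (b), $m$ is a linear combination of indicators of cosets of subgroups of $\Z^3$, so $T$ is convolution with a finite measure. In case (c), $m-\lambda'$ is nonzero at $O(N^2)$ points of the ball of radius $N$. So the symbols have the stated properties.

We apply the theorem on bifurcation from a simple eigenvalue \cite{CR} to even functions of $x_1$ at $\lambda=1$. It gives equilibria $\phi=\eps\cos x_1+O(\eps^2)$, with $\lambda=\lambda(\eps)$. Put $\psi=e^{-\phi/2}$ and $c_j=\hat\psi(-j)\widehat{\psi^{-1}}(j)$ for $j\in\Z$. These numbers are real and even in $j$, and
\[
\sum_jc_j=1,\qquad c_{\pm1}=-\frac{\eps^2}{16}+O(\eps^3),\qquad\sum_{|j|\ge2}|c_j|=O(\eps^4),
\]
the last by the Cauchy-Schwarz inequality. Let
\[
\theta(k)=\sum_jc_j\big(1_\Sigma(k+je_1)-1_\Sigma(k)\big).
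\]
Then $\theta=0$ on $2\Z^3$. If $k\in\Sigma$, then $k\pm e_1\notin\Sigma$, so $\theta(k)=\eps^2/8+O(\eps^3)$ uniformly in $k$. We fix $\eps$ small, and then $b$ so large that $b\theta\ge50$ on $\Sigma$.

Let $\chi_\ell$ be the multiplier with symbol $1_\Sigma(\cdot,\ell)$. A computation gives
\[
\psi A_\ell\psi^{-1}=-\partial_1^2+K_\ell+|\ell|^2-\lambda',\qquad K_\ell=\psi''/\psi-b\,\psi\chi_\ell\psi^{-1}.
\]
The operators $K_\ell$ are uniformly bounded on $L^2$ and do not depend on $\lambda'$. On the circle $|z-n^2|=n$ and on the lines $\operatorname{Re}z=n^2\pm n$, the resolvent of $-\partial_1^2$ is $O(1/n)$. So, for large $n$, the eigenvalues of $-\partial_1^2+K_\ell$ with indices $2n-1$ and $2n$ are those inside this circle, and their Riesz projection is within $O(1/n)$ of the orthogonal projection onto the span of $e^{\pm inx_1}$.

The compression of $K_\ell$ to this span has off-diagonal entries which tend to zero as $n\to\infty$, uniformly in $\ell$. Both of its diagonal entries equal $\kappa-b1_\Sigma(k)-b\theta(k)$, where $k=(n,\ell)$ and $\kappa=\av{\psi''/\psi}$. Recall that $\mu_k=|k|^2-m(k)$. We conclude that there is $n_0$, independent of $\ell$ and $\lambda'$, such that
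\begin{equation}\label{asym}
\nu_{2n}(0,\ell)=\mu_k,\qquad\big|\nu_{2n}(\phi,\ell)-\mu_k-\kappa+b\theta(k)\big|\le1\qquad(n\ge n_0).
\end{equation}

The values of $\mu_k$ at the points $k^N$ form an arithmetic progression with step $8$. Those at the points $2k^N$ form one with step $32$, starting at $12-\lambda'$. Let $\nu_*=\max_I\nu_j(0,\ell)$. Since $I$ contains the unstable pairs, $\nu_*\ge-32$ when $\lambda'$ is large. Choose a point $k=(n,\ell)$ of the form $2k^N$ and a point $k'=(n',\ell')$ of the form $k^{N'}$ such that
\[
\nu_*-32<\mu_k\le\nu_*<\mu_{k'}\le\nu_*+8.
\]
Both have squared length at least $\lambda'-64$, so $n,n'\ge n_0$ if $\lambda'\ge3n_0^2+64$. The ordering at the equilibrium $0$ gives $(2n,\ell)\in I$ and $(2n',\ell')\notin I$. But (\ref{asym}) yields
\[
\nu_{2n}(\phi,\ell)\ge\nu_*+\kappa-33>\nu_*+\kappa-41\ge\nu_{2n'}(\phi,\ell'),
\]
which contradicts the ordering at $\phi$.
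\end{proof}

Theorems \ref{main} and \ref{no} together determine the admissible dimensions.

\begin{cor}
The periodic Burgers-Sivashinsky equation has a normally hyperbolic inertial manifold for all $\alpha$ and $L$ if and only if $d\le3$. Equation (\ref{burgers}) has one for every smooth $G$ and every $T$ that is bounded on all $L^p$ if and only if $d\le2$, and in these dimensions boundedness of the symbol suffices.
\end{cor}

\end{document}
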